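\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\E}{\mathscr E}
\newcommand{\cod}{\mathscr U}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\del}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
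\newcommand{\dd}{\mathrm d}
\newcommand{\spn}[1]{\langle#1\rangle}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Hydrodynamic reductions via secant geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when the generic hydrodynamic reductions of a
quasilinear system coincide with the cocharacteristic nets in its codomain,
with no compliance hypothesis and no bound on the number of components. The
necessary and sufficient condition is a rigidity property of secants together
with the vanishing of a torsion. For determined systems, reductions are also
identified with generalized conjugate nets. The torsion can be nonzero for
compliant systems, so Calderbank's correspondence needs a correction. For
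compliant determined systems with enough nets, the torsion can always be
removed by a gauge transformation in five or more variables, but not always in
three or four. It can also be removed for $\GL(2)$ structures of any degree at
least three.
\end{abstract}
\maketitle

\section{Introduction}

The integrability test of E.~Ferapontov and K.~Khusnutdinova~\cite{FK3,FKn}
concerns systems
\begin{equation}\label{eq:qls}
A_1(u)\,\del_{t_1}u+\cdots+A_n(u)\,\del_{t_n}u=0
\end{equation}
for a map $u$ from an open subset of a vector space $\ft$ of dimension
$n\geq3$ to an $m$-manifold $\cod$. Such a \emph{quasilinear system} (QLS) is
a vector subbundle $\E\leq\ft^*\otimes T\cod$, in which $\dd u$ is required to
lie. An \emph{$N$-component hydrodynamic reduction} is a $\cod$-valued map
$U(r_1,\ldots,r_N)$, together with $\ft^*$-valued \emph{momenta} $\ka_a(r)$
defined up to scale, such that
\begin{align}
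0\neq\ka_a\otimes\del_aU&\in\E&&\text{for all }a,\label{eq:net}\\
\del_b\ka_a&\in\spn{\ka_a,\ka_b}&&\text{for all }a\neq b.\label{eq:comp}
\end{align}
Here $\del_a=\del/\del r_a$ and angle brackets denote linear span. Condition
\eqref{eq:comp} is the \emph{compatibility} of the system
$\dd R^a\wedge\ka_a(R)=0$, and \eqref{eq:net} makes $U\circ R$ a solution of
\eqref{eq:qls} for each solution $R$ of that system.

The rank one tensors in $\PP(\E)$ project onto the \emph{characteristic
variety} in $\cod\times\PP(\ft^*)$ and onto the \emph{cocharacteristic
variety} in $\PP(T\cod)$. By \eqref{eq:net}, the coordinate curves of $U$ have
cocharacteristic tangents. A map $U$ admitting momenta which satisfy
\eqref{eq:net} will be called a (cocharacteristic) \emph{$N$-net}. It need not
be an immersion. The problem is to decide which nets are reductions.

For three classes of equations this was done in \cite{BFT,DFKN,FHK}.
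D.~Calderbank~\cite{Cal} placed these in a class of \emph{compliant} systems,
for which there is a canonical injection
$\Phi\colon T\cod\to\ft^*\otimes\cV$ sending cocharacteristic vectors to
tensors $\ka\otimes v$. His Theorem~1.1 states that, for $N\leq m$, every
generic net of a compliant system is a reduction if $\cV$ has rank at least
two, while the reductions are the conjugate nets if $\cV$ has rank one.

There are two difficulties. First, evolutionary systems with irreducible
dispersion relation, such as $u_t+A(u)u_x+B(u)u_y=0$, are never compliant
(Remark~\ref{r:never}). Secondly, a \emph{gauge transformation}
$\E\mapsto(g\otimes\id)\E$, with $g\colon\cod\to\GL(\ft^*)$, preserves both
compliance and nets, but does not preserve \eqref{eq:comp}.

\begin{example}\label{ex:first}
Let $n=3$ and $m=4$, and consider
\[
u^j_x=u^{j+1}_t,\qquad u^j_y=u^{j+1}_x+u^0u^j_t\qquad(j=0,1,2).
\]
Up to scale, the rank one elements of $\E$ are
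\[
(1,\lam,\lam^2+u^0)\otimes(1,\lam,\lam^2,\lam^3),\qquad\lam\in\PP^1.
\]
The two varieties are a conic and a twisted cubic, and $\cV$ has rank two. The
twisted cubic contains no line, and all four compliance conditions
of~\cite{Cal} hold. Any sum $U=\sum_aU_a(r_a)$ with
$U_a'=(1,\lam_a,\lam_a^2,\lam_a^3)$ is a net, the $\lam_a(r_a)$ being
arbitrary functions with distinct values. None of these is a reduction,
because $\del_b\ka_a=(0,0,1)\notin\spn{\ka_a,\ka_b}$.
\end{example}

Thus \cite[Theorem~1.1]{Cal} needs a further hypothesis. Its proof commutes
derivatives of the components of $\Phi(\del_aU)$. This is valid when $\E$ is
\emph{potential}, meaning that $\Phi=\dd\bp$ in some trivialization
$\cV\cong\cod\times V$. In that case $\bp$ immerses $\cod$ in the chart
$\ft^*\otimes V$ of the grassmannian $\Gr_n(\ft\oplus V)$, as happens in all
three motivating classes.

The first main result solves the problem without compliance. Fix a component
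$\cR$ of the rank one variety, with irreducible fibres $\cR_p$ of dimension
$d$. Let $\cX$ and $\cC$ be its characteristic and cocharacteristic
projections, and consider nets with $[\ka_a\otimes\del_aU]\in\cR$. It is
assumed throughout that $\cX_p$ does not lie in a line. There are
\emph{enough $N$-nets} if the values of $([\ka_a\otimes\del_aU])_{a=1}^N$, over
all nets, are dense in the $N$-fold fibre product of $\cR$.

Three notions will be introduced. \emph{Rigidity} is an algebraic condition on
the fibres of $\E$ (Definition~\ref{d:rigid}). The \emph{torsion} $\Theta$ is
a first order invariant attached to pairs of points of $\cR_p$
(Definition~\ref{d:torsion}). \emph{Conjugate} nets are defined by replacing
the planes of the classical theory with plane fields coming from travelling
waves (Definition~\ref{d:conj}).

\begin{thm}\label{t:main}
Let $\E$ be a quasilinear system and $\cR$ a component as above.
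\begin{enumerate}
\item If $\E$ is rigid, then for every $N\geq2$, forgetting the momenta is a
bijection from generic $N$-component reductions to generic $N$-nets along
which $\Theta$ vanishes.
\item The following are equivalent:
\begin{enumerate}
\item there are enough $2$-nets, and the momenta of every generic net are
unique up to scale and compatible;
\item $\E$ is rigid and $\Theta=0$.
\end{enumerate}
If $\cX_p$ is a nonlinear component of the characteristic variety, then $\E$
is rigid if and only if the secant variety of $\cC_p$ has dimension $2d+1$.
\item Suppose that $\cR_p$, $\cX_p$ and $\cC_p$ have dimension $n-2$, and that
neither $\cX_p$ nor $\cC_p$ is linear. Then, whether or not $\E$ is rigid,
forgetting the momenta is a bijection from generic $N$-component reductions to
generic conjugate $N$-nets, for every $N\geq2$.
\end{enumerate}
\end{thm}

For instance, for an integrable evolutionary system in three variables with
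irreducible dispersion relation, all generic nets are reductions precisely
when $m\geq4$ (Corollary~\ref{c:evol}).

By Example~\ref{ex:first}, the geometry of $\cC$ can detect integrability only
up to gauge. The strongest statement one can hope for in the spirit
of~\cite{Cal} is therefore that a compliant system with enough nets is
integrable in some gauge. The second main result addresses this. Write
$v\colon\cX_p\to\PP(\cV_p)$ for the morphism defined by $\Phi$.

\begin{thm}\label{t:gauge}
Let $\E$ be compliant with $\operatorname{rank}\cV\geq2$. Then $\E$ is rigid,
and the following hold.
\begin{enumerate}
\item If $\E$ is potential, every generic net is a reduction. Moreover
$\Theta=0$ if and only if $\E$ is potential and has enough $2$-nets.
\item Suppose that $\cX_p$ is nonlinear, $H^1(\cX_p,\cO)=0$ and
$\dim v(\cX_p)\geq\min\{2,d\}$. Then $\E$ has enough $3$-nets if and only if
it is gauge equivalent to a hydrodynamically integrable system. The generic
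reductions of that system are the generic nets of $\E$.
\item The hypotheses of \textup{(2)} hold if $\cX_p$ is a conic, or any
hypersurface with $n\geq5$. The conclusion of \textup{(2)} fails for some
systems in which $\cX_p$ is a plane cubic $(n=3)$ or a quadric surface
$(n=4)$.
\end{enumerate}
\end{thm}

The closest earlier result to part (2) is due to A.~Smith~\cite{Smith}. Using
computer algebra, he showed that an integrable $\GL(2)$ structure on a
$5$-manifold comes from a hypersurface in the lagrangian grassmannian.
Corollary~\ref{c:gl2} gives a grassmannian realization in every dimension
$m\geq4$. The condition $\Theta=0$ extends to arbitrary systems the Haantjes
criterion for double waves of Ferapontov and Khusnutdinova~\cite{FKdw}.

Section~\ref{s:sec} relates rigidity to secant varieties, and
Section~\ref{s:alg} contains the algebraic geometry needed for compliant
systems. Section~\ref{s:diff} introduces the torsion and conjugate nets, and
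constructs maps to grassmannians. Both theorems are proved in
Section~\ref{s:hi}.

All data are holomorphic, so real analytic systems should be complexified. All
statements are local near a general point of $\cod$. As in~\cite{Cal}, a QLS
is not assumed to be formally integrable.

\section{Quasilinear systems and their secant geometry}\label{s:sec}

\subsection{Generic pairs}

Consider the set of $x=(\xi,X)\in\ft^*\times T\cod$ with
$[\xi\otimes X]\in\cR$. Let $\hR$ be the dense open subset on which it is
smooth and submersive over $\cod$, and $[\xi\otimes X]$ lies on no other
component of the rank one variety. For $x\in\hR_p$, let
\[
W_x=T_x\hR_p\leq\ft^*\oplus T_p\cod .
\]
This space has dimension $d+2$ and contains $(\xi,0)$ and $(0,X)$. Every
$(\alpha,Z)\in W_x$ satisfies $\alpha\otimes X+\xi\otimes Z\in\E_p$.

A \emph{pair} consists of $x=(\xi,X)$ and $y=(\eta,Y)$ in the same fibre
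$\hR_p$, with $\ell:=\spn{\xi,\eta}$ of dimension two. The arguments below use
finitely many conditions on pairs, such as the maximality of the rank of a
linear map, each of which holds off a proper analytic subset. A pair is
\emph{generic} if it satisfies all of them, in either order. A tuple is
generic if all its pairs are. A net or reduction is generic if the tuple of
$x_a=(\ka_a,\del_aU)$ is everywhere generic.

\subsection{Rigidity}

For a pair $(x,y)$, let
\[
J_{x,y}=\{(\alpha,\beta,Z):(\alpha,Z)\in W_x,\ (\beta,Z)\in W_y\}.
\]
This always contains the plane spanned by $(\xi,0,0)$ and $(0,\eta,0)$.

\begin{defn}\label{d:rigid}
$\E$ is \emph{rigid} (along $\cR$) if, for every generic pair, each
$(\alpha,\beta,Z)\in J_{x,y}$ has $\alpha,\beta\in\ell$.
\end{defn}

\begin{prop}\label{p:rigid}
Let $(x,y)$ be a generic pair over $p$.
\begin{enumerate}
\item If $\E$ is rigid, then $X$ determines $\xi$ up to scale.
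\item $\dim J_{x,y}=2d+3-\dim\Sec\cC_p$. In particular, $\E$ is rigid if
$\dim\Sec\cC_p=2d+1$.
\item If $\E$ is rigid and $\cX_p$ is a nonlinear component of the
characteristic variety, then $\dim\Sec\cC_p=2d+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K=\{\alpha:\alpha\otimes X\in\E_p\}$. The linear space
$\PP(K\otimes X)$ passes through $[\xi\otimes X]$, so it lies in $\cR_p$.
Hence $(\alpha,0,0)\in J_{x,y}$ for all $\alpha\in K$, and so $K\leq\ell$. Now
vary $y$. Since $\cX_p$ is not in a line, $K=\spn\xi$.

(2) $J_{x,y}$ is the kernel of the map $W_x\oplus W_y\to T_p\cod$ taking the
difference of the second components. Its image is the sum of the tangent
spaces at $X$ and $Y$ to the cone over $\cC_p$. By Terracini's lemma
(see~\cite{Zak}), this sum has dimension $\dim\Sec\cC_p+1$.

(3) A general chord of $\cX_p$ is not tangent at either end, since otherwise
$\cX_p$ would lie in its own tangent space. Nor is it contained in the
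characteristic variety, since $\Sec\cX_p$ is irreducible and strictly larger
than the component $\cX_p$. Let $(\alpha,\beta,Z)\in J_{x,y}$. Rigidity and
the first observation give $\alpha\in\spn\xi$ and $\beta\in\spn\eta$.
Therefore $\ell\otimes Z\leq\E_p$, and the second observation gives $Z=0$.
Thus $\dim J_{x,y}=2$.
\end{proof}

If $\cR_p$ and $\cC_p$ are curves, the equality $\dim\Sec\cC_p=3$ holds
exactly when $\cC_p$ does not lie in a plane.

\section{Algebraic geometry: two-forms on compliant systems}\label{s:alg}

\subsection{Compliant systems}

Only the first three of the four conditions in~\cite{Cal} will be needed, so
the term is used here in the following sense.

\begin{defn}
$\E$ is \emph{compliant} if $\cR$ is the whole rank one variety and:
\begin{enumerate}
\item the projections identify $\cR_p$, $\cX_p$ and $\cC_p$ with one variety
$C$;
\item the hyperplane bundles $H$ of $\cX_p$ and $L$ of $\cC_p$ have
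$H^0(C,H)=\ft$ and $H^0(C,L)=T_p^*\cod$;
\item with $M=L\otimes H^{-1}$, the spaces $\cV_p=H^0(C,M)^*$ form a vector
bundle, and the transpose $\Phi\colon T\cod\to\ft^*\otimes\cV$ of
multiplication of sections is injective.
\end{enumerate}
\end{defn}

\begin{rem}\label{r:never}
Suppose that the $A_j$ in \eqref{eq:qls} are square and that
$\det\sum_j\xi_jA_j$ is irreducible. If (1) holds, the transposed symbol gives
a resolution $0\to\cO(-1)^m\to\cO^m\to L\to0$ on $\PP^{n-1}$. Twisting by
$\cO(-1)$ shows that $H^0(C,M)=0$, so (3) fails.
\end{rem}

For the rest of this section, fix a compliant system and a point $p$, and put
$T=T_p\cod$ and $V=\cV_p$. The variety $C$ may be singular. Each $a\in C$ has
nonzero representatives with $\Phi(X_a)=\ka_a\otimes v_a$. The vectors $X_a$,
$\ka_a$ and $v_a$ span $T$, $\ft^*$ and $V$ respectively. Global sections of
$L$, $H$ and $M$ are linear forms in these vectors. Write
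$\ell_{ab}=\spn{\ka_a,\ka_b}$.

The following is the linear algebra behind the arguments of \cite{DFKN,Cal}.

\begin{lemma}\label{l:crigid}
If $\dim V\geq2$, then $\E$ is rigid.
\end{lemma}

\begin{proof}
An element $(\alpha,\beta,Z)$ of $J$ at the points $a,b$ satisfies
\[
\Phi(Z)=\alpha\otimes v_a+\ka_a\otimes w=\beta\otimes v_b+\ka_b\otimes w'
\]
for some $w,w'\in V$. Reduce modulo $\ell_{ab}\otimes V$, and use the generic
independence of $v_a$ and $v_b$.
\end{proof}

\subsection{Two-forms with values in secants}

The next three lemmas use an elementary principle of \emph{separate
regularity}. Suppose that a rational section of an external tensor product of
line bundles on $C^k$ is regular on a general slice in each of the $k$
directions. Then it lies in the tensor product of the spaces of global
sections. To see this, interpolate in the first variable at finitely many
general points and use induction on $k$.

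\begin{lemma}\label{l:kos}
Let $\tau\in\Lambda^2T^*\otimes\ft^*$ satisfy $\tau(X_a,X_b)\in\ell_{ab}$ for
general $a,b$. Then there is a unique bilinear form $\sigma$ on $T\times V$
with
\[
\tau(X_a,X_b)=\sigma(X_a,v_b)\,\ka_b-\sigma(X_b,v_a)\,\ka_a .
\]
\end{lemma}

\begin{proof}
Off the diagonal, $\ka_a$ and $\ka_b$ are independent. So there
$\tau(X_a,X_b)=s(a,b)\ka_b-s(b,a)\ka_a$ for a unique regular section $s$ of
$L\boxtimes M$. This section extends across the diagonal at smooth points of
$C$. For $d\geq2$, this is Hartogs' theorem. For $d=1$, arrange that two
components of $\ka$ are $\ka^0=1$ and a local coordinate $\ka^1=z$. Then
\[
(z(b)-z(a))\,s(a,b)=\tau^1(X_a,X_b)-z(a)\,\tau^0(X_a,X_b),
\]
and the right hand side is holomorphic and vanishes when $a=b$. Now apply
separate regularity.
\end{proof}

\begin{lemma}\label{l:tors}
Suppose that $H^1(C,\cO)=0$ and $\dim v(C)\geq2$. Let
$\tau\in\Lambda^2T^*\otimes\ft^*\otimes V$ satisfy
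\[
\tau(X_a,X_b)\in\ell_{ab}\otimes V+\ft^*\otimes\spn{v_a,v_b}
\]
for general $a,b$. Then there exists $\Gamma\in T^*\otimes\End\ft^*$ with
\[
\tau(X_a,X_b)\equiv\Gamma(X_a)\ka_b\otimes v_b-\Gamma(X_b)\ka_a\otimes v_a
\mod\ell_{ab}\otimes V .
\]
\end{lemma}

\begin{proof}
By continuity, whenever $v_a\wedge v_b\neq0$ there are unique
$\omega(a,b),\omega(b,a)\in\ft^*/\ell_{ab}$ with
\begin{equation}\label{eq:omega}
\tau(X_a,X_b)\equiv\omega(b,a)\otimes v_b-\omega(a,b)\otimes v_a
\mod\ell_{ab}\otimes V.
\end{equation}
It must be shown that $\omega(a,b)$ has a representative which is bilinear in
$\ka_a$ and $X_b$. Let $C^\circ$ be a dense Zariski open set of smooth points
$b$ such that $v(b)$ is a smooth point of $v(C)$, and $v\colon C\to v(C)$ is
submersive at $b$ and flat over a neighbourhood of $v(b)$.

\smallskip\noindent\emph{Step 1. For $b\in C^\circ$ there is
$\Gamma_b\in\End\ft^*$ with $\omega(a,b)\equiv\Gamma_b\ka_a$.}
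Let bars denote classes modulo $\ka_b$ and $v_b$, and put
$\Omega(a)=\bar\ka_a\wedge\omega(a,b)\in\Lambda^2(\ft^*/\spn{\ka_b})$. Then
\begin{equation}\label{eq:Omega}
\Omega(a)\otimes\bar v_a=-\bar\ka_a\wedge\bar\tau(X_a,X_b).
\end{equation}
By flatness, two components $f_1,f_2$ of $\bar v$ form a regular sequence
along the fibre of $v$ through $b$. Both $f_1\Omega$ and $f_2\Omega$ are
regular, so $\Omega$ is regular on all of $C$. The right hand side of
\eqref{eq:Omega} vanishes to second order at $b$, whereas $\bar v$ has nonzero
derivative there. Hence $\Omega(b)=0$. Also $\bar\ka\wedge\Omega=0$.

It follows that locally $\Omega=\bar\ka\wedge\omega_i$ with $\omega_i$
holomorphic. This is clear away from $b$, where $\bar\ka\neq0$. Near $b$ there
are coordinates $z_j$ centred at $b$ and a holomorphic frame $e_j$ of
$\ft^*/\spn{\ka_b}$ with $\bar\ka=z_1e_1+\cdots+z_de_d$. The cohomology of the
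Koszul complex of $\bar\ka\wedge$ is represented by the constant forms
divisible by $e_1\wedge\cdots\wedge e_d$. So a cocycle vanishing at $b$ is
exact.

Choose a cover in which only one set contains $b$. On overlaps
$\omega_i-\omega_j=f_{ij}\bar\ka$ for a cocycle of functions $f_{ij}$. Since
$H^1(C,\cO)=0$, the $\omega_i$ can be corrected to a global section of
$H\otimes(\ft^*/\spn{\ka_b})$. Such a section is linear in $\ka_a$.

\smallskip\noindent\emph{Step 2. For $a\in C^\circ$ there is
$\theta_a\in\Hom(T,\ft^*)$ with $\omega(a,b)\equiv\theta_a(X_b)$.}
Let $\theta_a(X)$ be the contraction of
$\tau(X,X_a)+(\Gamma_a\otimes\id)\Phi(X)$ with an element of $V^*$ taking the
value $1$ on $v_a$. The claim follows from \eqref{eq:omega} and Step~1.

\smallskip\noindent\emph{Step 3. Interpolation.}
The conclusions of Steps 1 and 2 persist when a bilinear expression is
subtracted from $\omega$, with $\Gamma_b$ and $\theta_a$ changed accordingly.
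Choose $a_0,\ldots,a_n\in C^\circ$ in linearly general position in
$\PP(\ft^*)$. Take coordinates in which $\ka_{a_1},\ldots,\ka_{a_n}$ is the
standard basis and $\ka_{a_0}=(1,\ldots,1)$. Let $*$ denote componentwise
multiplication.

First subtract $\Gamma(X_b)\ka_a$, where $\Gamma(X)\ka_{a_i}=\theta_{a_i}(X)$
for $i\geq1$. Then $\omega(a_i,b)=0$ for $i\geq1$, so for general $b$ one may
take $\Gamma_b$ diagonal, say $\Gamma_b\xi=y_b*\xi$. Setting $a=a_0$ gives
$y_b\equiv\theta_{a_0}(X_b)$ modulo $\spn{\ka_{a_0},\ka_b}$. Next subtract
$\theta_{a_0}(X_b)*\ka_a$. This leaves
$\omega(a,b)\equiv\gamma(b)\,\ka_b*\ka_a$ for a scalar $\gamma(b)$. By Step~2,
\[
\gamma(b)\,\ka_a\wedge\ka_b\wedge(\ka_b*\ka_a)
=\ka_a\wedge\ka_b\wedge\theta_a(X_b).
\]
Hence $\gamma$ is a rational section of $M$. It is regular at any $b$ for
which the trivector on the left is nonzero for some $a\in C^\circ$.

Such an $a$ exists whenever $b\notin\{a_0,\ldots,a_n\}$. Indeed, put
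$\eta=\ka_b$, and suppose that $\xi\wedge\eta\wedge(\eta*\xi)=0$ with
$[\xi]\neq[\eta]$. Then $(\eta_i-s)\xi_i=t\eta_i$ for some $s,t$ and all $i$.
There are three cases.
\begin{itemize}
\item If $s$ is not a component of $\eta$, then $[\xi]$ lies on the curve
$s\mapsto[\eta_i/(\eta_i-s)]$.
\item If $s=\eta_j\neq0$, then $t=0$, and $\xi_i=0$ for an index $i$ with
$\eta_i\neq\eta_j$.
\item If $s=\eta_j=0$, then $\xi_i=\xi_k$ for two distinct indices with
$\eta_i\eta_k\neq0$.
\end{itemize}
These points lie on one curve and finitely many hyperplanes. They cannot
exhaust $C^\circ$, because $C$ is irreducible, spans $\PP(\ft^*)$ and has
dimension at least two.

By Hartogs' theorem, $\gamma$ is also regular at the smooth points $a_i$. Thus
$\gamma\in V^*$, and $\gamma(b)\ka_b$ is a linear function of $X_b$.
\end{proof}

\begin{lemma}\label{l:curv}
Suppose that $\cX_p$ is nonlinear and $\dim v(C)\geq2$. Let
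$F\in\Lambda^2T^*\otimes\End\ft^*$ and $G\in\Lambda^2T^*\otimes\End V$ satisfy
$(F\otimes\id+\id\otimes G)\wedge\Phi=0$. Then there are unique
$\rho\in\Lambda^2T^*$ and $P\in T^*\otimes\Hom(V,\ft)$ such that, for all
$\xi\in\ft^*$,
\begin{equation}\label{eq:F}
F(X_a,X_b)\xi=\rho(X_a,X_b)\,\xi+\xi\bigl(P(X_a)v_b\bigr)\ka_b
-\xi\bigl(P(X_b)v_a\bigr)\ka_a .
\end{equation}
\end{lemma}

\begin{proof}
For general $a,b,c$, the vectors $v_a,v_b,v_c$ are independent. Evaluating the
hypothesis on $X_a,X_b,X_c$ therefore gives
$F(X_a,X_b)\ka_c\in\spn{\ka_a,\ka_b,\ka_c}$. The coefficient of $\ka_c$ is a
section of $L\boxtimes L\boxtimes\cO$, regular on noncollinear triples.

A general chord of $\cX_p$ lies in a general linear space of complementary
dimension, so it meets $\cX_p$ in finitely many points, all smooth. By
Hartogs' theorem and separate regularity, the coefficient is a bilinear form
$\rho(X_a,X_b)$, which is skew. Since the $\ka_c$ span $\ft^*$, the image of
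$(F-\rho\id)(X_a,X_b)$ lies in $\ell_{ab}$. Now apply Lemma~\ref{l:kos} to
$(F-\rho\id)\xi$ for each $\xi$.
\end{proof}

\section{Differential geometry: torsion, conjugate nets and potentials}
\label{s:diff}

\subsection{The torsion}

Let $\E$ again be an arbitrary QLS. In coordinates on $\cod$, a tangent vector
to $\ft^*\times T\cod$ is a triple $(Y;\alpha,Z)$, where $Y$ is its projection
to $\cod$. For $x\in\hR_p$, let $Q_x=(\ft^*\oplus T_p\cod)/W_x$, and write
$[\alpha,Z]_x$ for the class of $(\alpha,Z)$. Since $\hR\to\cod$ is a
submersion, there is a linear map $S_x\colon T_p\cod\to Q_x$ such that
$(Y;\alpha,Z)$ is tangent to $\hR$ at $x$ if and only if
$[\alpha,Z]_x=S_x(Y)$.

For a pair $(x,y)$, consider the linear equations
\begin{equation}\label{eq:lin}
[\alpha,Z]_x=S_x(Y),\qquad[\beta,Z]_y=S_y(X)
\end{equation}
for $(\alpha,\beta,Z)$. The associated homogeneous system has solution space
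$J_{x,y}$. Along any generic net, the triple
\begin{equation}\label{eq:jet}
(\del_b\ka_a,\ \del_a\ka_b,\ \del_a\del_bU)
\end{equation}
solves \eqref{eq:lin} at $(x_a,x_b)$.

\begin{defn}\label{d:torsion}
The \emph{torsion} $\Theta(x,y)$ is the class of $(S_x(Y),S_y(X))$ in
\[
(Q_x\oplus Q_y)\big/
\{([\alpha,Z]_x,[\beta,Z]_y):\alpha,\beta\in\ell,\ Z\in T_p\cod\}.
\]
It \emph{vanishes along} a net if $\Theta(x_a,x_b)=0$ for all $a\neq b$.
\end{defn}

A change of coordinates alters $(S_x(Y),S_y(X))$ by $([0,Z]_x,[0,Z]_y)$, where
$Z$ is given by the hessian of the change evaluated on $X,Y$. So $\Theta$ is a
well defined section of a vector bundle over the generic pairs. It vanishes at
$(x,y)$ exactly when \eqref{eq:lin} has a solution with
$\alpha,\beta\in\ell$.

Nets will be constructed using the following case of a theorem of Darboux
\cite[Livre~III, Chapitre~I, Th\'eor\`eme~III]{Dar}; see~\cite{BJK} for
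arbitrary $N$. Consider a system
\begin{equation}\label{eq:dar}
\del_aU=X_a(U,w_a),\qquad\del_bw_a=f_{ab}(U,w_a,w_b)\quad(b\neq a).
\end{equation}
Suppose that $\del_bX_a=\del_aX_b$ and $\del_cf_{ab}=\del_bf_{ac}$ hold
identically, for distinct indices, when the derivatives are computed from
\eqref{eq:dar}. Then there is a unique local solution with $U(0)$ prescribed
and each $w_a$ prescribed on the $r_a$-axis.

\begin{prop}\label{p:two}
There are enough $2$-nets if and only if \eqref{eq:lin} is solvable at every
generic pair. In this case, every solution at a generic pair is the triple
\eqref{eq:jet} of a $2$-net through that pair.
\end{prop}

\begin{proof}
If there are enough $2$-nets, \eqref{eq:lin} is solvable on a dense set of
pairs. Its homogeneous part has constant rank on generic pairs, so it is
solvable at all of them.

Conversely, assume solvability. By constancy of rank, a given solution extends
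to a holomorphic family of solutions at nearby pairs. This family provides
tangent vectors $(Y;\alpha,Z)$ at $x$ and $(X;\beta,Z)$ at $y$ to $\hR$. In
fibre coordinates $w_1,w_2$ on $\hR$ near the two points, these vectors define
a system \eqref{eq:dar} with $N=2$. The only condition to check is
$\del_2X_1=\del_1X_2$, and both sides equal $Z$.
\end{proof}

\subsection{Conjugate nets}

In this subsection, assume the hypotheses of Theorem~\ref{t:main}\,(3). Both
projections of $\cR_p$ are then generically finite with linear fibres, hence
birational. A generic pair has the following properties, as does the pair with
$x$ and $y$ interchanged:
\begin{itemize}
\item[(i)] for $(\alpha,Z)\in W_x$, $\alpha\in\spn\xi$ if and only if
$Z\in\spn X$;
\item[(ii)] $\PP(\ell)$ is transverse to the hypersurface $\cX_p$ at $[\xi]$;
\item[(iii)] $Y$ is not tangent at $X$ to the cone over $\cC_p$.
\end{itemize}
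By (i), (ii) and the implicit function theorem, $x$ and $y$ extend to local
sections $(\xi^\ell,X^\ell)$ and $(\eta^\ell,Y^\ell)$ of $\hR$, unique up to
scale, such that $\xi^\ell$ and $\eta^\ell$ take values in the fixed plane
$\ell$. The fields $X^\ell$ and $Y^\ell$ are eigenvectors of the travelling
wave system $\E\cap(\ell\otimes T\cod)$. Put $\Pi^\ell=\spn{X^\ell,Y^\ell}$.

Given a generic net, a point $r$ and indices $a\neq b$, apply this
construction to $(x_a(r),x_b(r))$. The section $\del_aU\bmod\Pi^\ell$ of
$U^*(T\cod/\Pi^\ell)$ vanishes at $r$, so it has a well defined derivative
there.

\begin{defn}\label{d:conj}
The net is \emph{conjugate} if $\del_b(\del_aU\bmod\Pi^\ell)=0$ at $r$, for
all $r$ and all $a\neq b$.
\end{defn}

\begin{example}
For the equations studied in \cite{BFT}, $\cod$ is open in $\ft^*$ and $X$ is
proportional to $\xi$. Hence $\Pi^\ell$ is the constant plane field $\ell$,
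and the definition becomes the classical condition
$\del_a\del_bU\in\spn{\del_aU,\del_bU}$.
\end{example}

\begin{prop}\label{p:conj}
A generic net satisfies \eqref{eq:comp} if and only if it is conjugate.
\end{prop}

\begin{proof}
The maps $x_a$ and $(\xi^\ell,X^\ell)\circ U$ into $\hR$ agree at $r$ and have
the same projection to $\cod$. Their $\del_b$ derivatives at $r$ therefore
differ by some $(\alpha,Z)\in W_x$. Here $\alpha\equiv\del_b\ka_a$ modulo
$\ell$, and the class of $Z$ modulo $\spn{X,Y}$ is the derivative in
Definition~\ref{d:conj}. By (ii), (i) and (iii) in turn,
\[
\alpha\in\ell\iff\alpha\in\spn\xi\iff Z\in\spn X\iff Z\in\spn{X,Y}.\qedhere
\]
\end{proof}

\begin{rem}\label{r:haan}
If $\cC_p$ is linear, as for the two-component form of the dispersionless KP
equation, only the last equivalence fails. The proposition then holds with
$\spn{X^\ell}$ in place of $\Pi^\ell$.

In either case, a solution of \eqref{eq:lin} with $\alpha,\beta\in\ell$ exists
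exactly when $\del_YX^\ell+\spn X$ meets $\del_XY^\ell+\spn Y$. Thus
$\Theta(x,y)=0$ if and only if $[X^\ell,Y^\ell]_p\in\Pi^\ell_p$. For
evolutionary systems this is the Haantjes condition of~\cite{FKdw}.
\end{rem}

\subsection{Adapted connections}

For the rest of this section, $\E$ is compliant. Choose connections $\nabla$
on $\cod\times\ft^*$ and on $\cV$. Along any net,
\begin{equation}\label{eq:dPhi}
\dd^\nabla\Phi(\del_aU,\del_bU)\equiv
\nabla_a\ka_b\otimes v_b-\nabla_b\ka_a\otimes v_a\mod\ell_{ab}\otimes\cV .
\end{equation}
Call the connection on $\ft^*$ \emph{adapted} if
$\dd^\nabla\Phi(X_a,X_b)\in\ell_{ab}\otimes\cV$ for all generic pairs. This
does not depend on the connection on $\cV$. By Lemma~\ref{l:kos}, applied to
each $\cV$-component, an adapted connection determines a unique connection on
$\cV$ with $\dd^\nabla\Phi=0$. The tensors given by Lemmas~\ref{l:kos}
and~\ref{l:curv} are unique solutions of linear equations, so they depend
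holomorphically on $p$.

Since $n\geq3$, three general momenta are independent. Evaluating on three
general cocharacteristic vectors therefore shows that, for a $2$-form $K$ with
values in linear maps on $\cV$,
\begin{equation}\label{eq:cancel}
K\wedge\Phi=0\quad\Longrightarrow\quad K=0 .
\end{equation}

\begin{prop}\label{p:pot}
If the trivial connection on $\ft^*$ is adapted, then $\E$ is potential.
\end{prop}

\begin{proof}
The curvature $G$ of the associated connection on $\cV$ satisfies
$G\wedge\Phi=0$, so it vanishes by \eqref{eq:cancel}. In a parallel frame,
$\Phi$ is closed.
\end{proof}

The next result uses Cartan's construction of a developing map.

\begin{prop}\label{p:dev}
Suppose that there is an adapted connection whose curvature $F$ has the form
\eqref{eq:F}, and that either $n\geq4$ or $\rho=0$. Then $\E$ is gauge
equivalent to a potential system.
\end{prop}

\begin{proof}
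Regard $\Phi$ as a $1$-form with values in $\Hom(\ft,\cV)$. By \eqref{eq:F},
the dual connection on $\ft$ has curvature $-\rho\id-P\wedge\Phi$. Since
$\dd^\nabla\Phi=0$, the connection
\[
D=\begin{pmatrix}\nabla&P\\ \Phi&\nabla\end{pmatrix}
\quad\text{on }\ft\oplus\cV\text{ has curvature}\quad
-\rho\id+\begin{pmatrix}0&K_1\\0&K_2\end{pmatrix}
\]
for some $2$-forms $K_1,K_2$. The first column of the Bianchi identity reads
\[
K_1\wedge\Phi=-\dd\rho\,\id_\ft,\qquad K_2\wedge\Phi=0 .
\]
The value of $K_1\wedge\Phi$ on three cocharacteristic vectors has rank at
most three. Hence $\dd\rho=0$ under either hypothesis, and then $K_1=K_2=0$ by
\eqref{eq:cancel}. Adding a scalar primitive of $\rho$ to $D$ makes it flat.

Use parallel transport to identify $\ft\oplus\cV$ with its fibre
$\ft\oplus V$ at a base point. Near that point, the inclusion of the summand
$\ft$ takes the form $z\mapsto(hz,\bp hz)$, with $h\colon\cod\to\GL(\ft)$ and
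$\bp\colon\cod\to\Hom(\ft,V)$. The map $(z,w)\mapsto w-\bp z$ annihilates this
summand and restricts to a trivialization $k\colon\cV\to V$. Applying it to
$Dz$ gives $k\circ\Phi=\dd\bp\circ h$. So the gauge transformation
$\xi\mapsto\xi\circ h^{-1}$ makes $\E$ potential.
\end{proof}

\subsection{Rational normal curves}

When $d=1$, Hartogs' theorem is replaced by a cancellation of poles. The
function $\phi$ in the next proof is a homogeneous version of a
Gibbons--Tsarev structure in the sense of A.~Odesskii~\cite{Ode}.

\begin{prop}\label{p:rnc}
Suppose that $\cR_p\cong\PP^1$, that $\operatorname{rank}\cV\geq2$, and that
there are enough $3$-nets. Then there is an adapted connection whose curvature
has the form \eqref{eq:F} with $\rho=0$.
\end{prop}

\begin{proof}
Both $\cX_p$ and $\cC_p$ are rational normal curves, and $m\geq n+1\geq4$.
After a gauge transformation and a choice of frame for $T\cod$, their cones
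are parametrized by the symmetric powers $\ka(s)=s^{n-1}$ and $X(s)=s^{m-1}$
of $s\in\C^2$.

For a net with $\del_aU=X(s_a)$, the symmetry of second derivatives says that
$\del_bs_a=\phi(s_a,s_b)$, where
\begin{equation}\label{eq:phi}
[X(s),X(t)]=\dd_sX\bigl(\phi(s,t)\bigr)-\dd_tX\bigl(\phi(t,s)\bigr).
\end{equation}
The Lie bracket is taken with $s,t$ fixed, and dependence on $p$ is
suppressed. Tangent lines at distinct points of $\cC_p$ are disjoint, and
there are enough $2$-nets. So \eqref{eq:phi} has a unique solution $\phi$,
which is regular for $s\wedge t\neq0$ and homogeneous of bidegree $(1,m-1)$.
Let $\delta(s,t)$ be the divergence of $\phi$ with respect to $s$, and put
\[
\psi(s,t)=\dd_s\ka\bigl(\phi(s,t)\bigr)-\nu\,\delta(s,t)\,\ka(s),
\qquad\nu=\frac{2n-m-1}{m+3}.
\]

\smallskip\noindent\emph{Step 1. Modulo $\ka(t)$, $\psi$ has no pole on the
diagonal.}
In any basis of $\C^2$, write $s=w(1,\lam)$, $t=(1,\mu)$, $\eps=\lam-\mu$ and
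$\phi=f\del_\lam+kw\del_w$, and evaluate at $w=1$. Identify linear forms on
$T_p\cod$ with polynomials in $z$ by evaluation on $X((1,z))$. Apply
$(z-\mu)^2(z-\lam)$ and $(z-\mu)^2$ to \eqref{eq:phi}. The bracket vanishes
when $\eps=0$, so
\[
\eps^2f=O(\eps),\qquad2\eps f+(m-1)\eps^2k=O(\eps).
\]
Thus, for some function $q$ of $\mu$ and $p$,
\[
f=\frac q\eps+O(1),\qquad k=-\frac{2q}{(m-1)\eps^2}+O(\eps^{-1}),
\]
and hence
\[
\delta=f_\lam+2k=-\frac{(m+3)\,q}{(m-1)\,\eps^2}+O(\eps^{-1}).
\]
Now $\psi=f\ka'(\lam)+B\ka(\lam)$ with $B=(n-1)k-\nu\delta$. The choice of
$\nu$ gives $B=-q/\eps^2+O(\eps^{-1})$. Modulo $\ka(\mu)$ one has
$\ka(\lam)\equiv\eps\ka'(\mu)+O(\eps^2)$, so
$\psi\equiv(f+\eps B)\ka'(\mu)+O(1)=O(1)$.

\smallskip\noindent\emph{Step 2. The connection.}
By Step~1, $\psi$ defines a global section on $\PP^1\times\PP^1$ of the
quotient of $\ft^*\otimes\cO(n-1,m-1)$ by the subbundle $\cO(n-1,m-n)$ spanned
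by $\ka(t)$. This subbundle has $H^1=0$. Hence
$\psi\equiv\Gamma(X(t))\ka(s)$ modulo $\ka(t)$, for an $\End\ft^*$-valued
$1$-form $\Gamma$. A fixed linear choice of lift makes $\Gamma$ holomorphic in
$p$. With $\nabla=\dd-\Gamma$, every generic net satisfies
\begin{equation}\label{eq:nab}
\nabla_b\ka_a\equiv\nu\,\delta(s_a,s_b)\,\ka_a\mod\ka_b .
\end{equation}
By \eqref{eq:dPhi}, $\nabla$ is adapted.

\smallskip\noindent\emph{Step 3. The curvature.}
Consider the relation $\del_c\phi(s_a,s_b)=\del_b\phi(s_a,s_c)$, with
derivatives computed from the equations of a net. It holds along $3$-nets,
hence identically in $(p,s_a,s_b,s_c)$. Take its divergence in $s_a$. Besides
a derivative of $\delta$, each side contributes the trace of the product of
the $s_a$-jacobians of $\phi(s_a,s_b)$ and $\phi(s_a,s_c)$. These terms
cancel, leaving $\del_c\delta(s_a,s_b)=\del_b\delta(s_a,s_c)$.

Differentiating \eqref{eq:nab} now shows that
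$F(\del_bU,\del_cU)\ka_a\in\spn{\ka_b,\ka_c}$ along every generic $3$-net. So
the image of $F(X_b,X_c)$ lies in $\ell_{bc}$, and Lemma~\ref{l:kos} gives
\eqref{eq:F} with $\rho=0$.
\end{proof}

\section{Hydrodynamic integrability}\label{s:hi}

\subsection{Reductions and nets}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) The momenta of a generic net are unique up to scale by
Proposition~\ref{p:rigid}\,(1). If they are compatible, then \eqref{eq:jet} is
a solution of \eqref{eq:lin} with $\alpha,\beta\in\ell$, so $\Theta$ vanishes
along the net. Conversely, if $\Theta(x_a,x_b)=0$, then \eqref{eq:lin} has
some solution with $\alpha,\beta\in\ell$. The solution \eqref{eq:jet} differs
from it by an element of $J_{x_a,x_b}$, so rigidity gives \eqref{eq:comp}.

(2) If (b) holds, then \eqref{eq:lin} is solvable at every generic pair, and
(a) follows from Proposition~\ref{p:two} and part (1). Suppose that (a) holds.
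By Proposition~\ref{p:two}, equation \eqref{eq:lin} is solvable at each
generic pair and all its solutions come from nets. Hence all its solutions
have $\alpha,\beta\in\ell$. The existence of one gives $\Theta=0$, and taking
differences gives rigidity. The last assertion is
Proposition~\ref{p:rigid}\,(2) and (3).

(3) The momenta are unique up to scale because $\cR_p\to\cC_p$ is birational.
The result is then Proposition~\ref{p:conj}.
\end{proof}

A \emph{simple wave} is a $1$-net together with its momentum. Up to
reparametrization and scale, simple waves through a given point depend on $d$
functions of one variable. The next definition therefore asks for $Nd$ such
functions. For $d=n-2$ it is the count of \cite{FK3,FKn}, expressed as a
Goursat problem.

\begin{defn}
$\E$ is \emph{hydrodynamically integrable} (along $\cR$) if, for every
$N\geq2$, any $N$ simple waves which start at the same point with a generic
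initial tuple are the coordinate axes of a reduction.
\end{defn}

Every point of $\hR$ lies on a simple wave. So an integrable system has
$\Theta=0$ and enough $N$-nets for all $N$.

\begin{cor}\label{c:int}
Suppose that $\dim\Sec\cC_p=2d+1$. Then $\E$ is hydrodynamically integrable if
and only if $\Theta=0$ and there are enough $3$-nets.
\end{cor}

\begin{proof}
Only sufficiency remains, and the passage from $3$ to $N$ is as in~\cite{FK3}.
Normalize the momenta to lie in an affine hyperplane of $\ft^*$. Since
$\dim J_{x,y}=2$, equation \eqref{eq:lin} has a unique solution respecting
this normalization. The generic nets are therefore the solutions of a system
\eqref{eq:dar}, in which $\del_bX_a=\del_aX_b$ by construction. The conditions
$\del_cf_{ab}=\del_bf_{ac}$ involve only three points of $\hR_p$. They hold on
a dense set of triples, hence identically. Darboux's theorem gives a net with
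the prescribed axes, and Theorem~\ref{t:main}\,(1) shows that it is a
reduction.
\end{proof}

\begin{cor}\label{c:evol}
Let $u_t+A(u)u_x+B(u)u_y=0$ have $m\geq2$ components and irreducible
dispersion polynomial, and let $\cR$ be the component dominating the
dispersion curve. If $m\geq3$, the generic reductions are the generic
conjugate nets. If $\Theta=0$, in particular if the system is integrable, then
every generic net is a reduction if and only if $m\geq4$.
\end{cor}

\begin{proof}
A general line meets the dispersion curve in $m$ distinct points. The
corresponding cocharacteristic vectors are eigenvectors of one matrix for
distinct eigenvalues, so $\cC_p$ is a curve spanning $\PP^{m-1}$. It is
nonlinear exactly when $m\geq3$, and its secant variety has dimension three
exactly when $m\geq4$. Apply Theorem~\ref{t:main}.
\end{proof}

\subsection{Integrability up to gauge}

\begin{proof}[Proof of Theorem~\ref{t:gauge}]
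Rigidity is Lemma~\ref{l:crigid}.

(1) If $\E$ is potential, use the trivial connections in \eqref{eq:dPhi}. The
left hand side vanishes and $v_a,v_b$ are generically independent, so every
generic net satisfies \eqref{eq:comp}. If there are also enough $2$-nets, it
follows that $\Theta=0$. Conversely, suppose that $\Theta=0$. By
Theorem~\ref{t:main}, there are enough $2$-nets and the generic ones are
reductions. By \eqref{eq:dPhi} the trivial connection is adapted, and
Proposition~\ref{p:pot} applies.

(2) Gauge transformations preserve nets, so a system which is gauge equivalent
to an integrable one has enough $3$-nets. Conversely, suppose that there are
enough $3$-nets, and hence enough $2$-nets.

If $d=1$, then $H^1(\cX_p,\cO)=0$ forces $\cX_p\cong\PP^1$, and
Proposition~\ref{p:rnc} verifies the hypothesis of Proposition~\ref{p:dev}.

If $d\geq2$, then $n\geq4$ because $\cX_p$ is nonlinear. Let
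$\tau=\dd^\nabla\Phi$, formed with the trivial connection on $\ft^*$ and any
connection on $\cV$. By \eqref{eq:dPhi}, $\tau$ satisfies the hypothesis of
Lemma~\ref{l:tors}. That lemma and Lemma~\ref{l:kos} show that at each point
\[
\tau=(\Gamma\otimes\id+\id\otimes\sigma)\wedge\Phi
\]
for some $\Gamma\in T^*\otimes\End\ft^*$ and $\sigma\in T^*\otimes\End V$.
This linear system has constant rank near a general point, so $\Gamma$ and
$\sigma$ can be chosen holomorphically. Subtracting them from the connections
gives $\dd^\nabla\Phi=0$. Differentiating once more yields the hypothesis of
Lemma~\ref{l:curv}, so Proposition~\ref{p:dev} applies again.

In both cases $\E$ is gauge equivalent to a potential system with the same
nets. By (1), that system has $\Theta=0$ and all its generic nets are
reductions. It is integrable by Proposition~\ref{p:rigid}\,(3) and
Corollary~\ref{c:int}.

(3) The map $v$ is nonconstant because its image spans $\PP(\cV_p)$. This
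settles the case of conics. Let $\cX_p$ be a hypersurface with $n\geq5$. It is
nonlinear since it spans $\PP(\ft^*)$, and $H^1(\cX_p,\cO)=0$ since it is a
hypersurface of dimension at least two. If $v(\cX_p)$ were a curve, two fibres
of $v$ would be disjoint subvarieties of $\PP^{n-1}$ of dimension $n-3$. This
is impossible, as $2(n-3)\geq n-1$. The counterexamples are
Examples~\ref{ex:cubic} and~\ref{ex:quadric} below.
\end{proof}

\begin{cor}\label{c:gl2}
Let $\cC\subset\PP(T\cod)$ be a bundle of rational normal curves with enough
$3$-nets, and let $m\geq4$. For every $n$ with $3\leq n\leq m-1$, there is an
immersion $\cod\to\Gr_n(\C^{m+1})$ taking $\cC$ to rank one directions.
Moreover $\cC$ is the cocharacteristic variety of a hydrodynamically
integrable system in $n$ variables.
\end{cor}

\begin{proof}
In a frame with $X(s)=s^{m-1}$, let $\E$ be spanned by the tensors
$s^{n-1}\otimes s^{m-1}$. Its elements are totally symmetric, so those of rank
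one are pure powers. Thus $\E$ is compliant, with $\cV$ of rank $m-n+1\geq2$,
and Theorem~\ref{t:gauge} applies.
\end{proof}

\subsection{Sharpness}

Each of the following examples violates just one hypothesis of
Theorem~\ref{t:gauge}\,(2).

\begin{example}\label{ex:cubic}
Let $C=\C/(\mathbb Z+\mathrm i\mathbb Z)$. Embed $C$ as a plane cubic by theta
functions $\vartheta\colon\C\to\C^3=\ft^*$ with
\[
\vartheta(z+1)=\vartheta(z),\qquad
\vartheta(z+\mathrm i)=e^{-6\pi\mathrm iz}\vartheta(z).
\]
Let $X\colon\C\to\C^7$ lift an embedding of $C$ by a complete linear system of
degree seven. On $\cod=\C^7$, choose a function $h$ which is not affine, and
let $\E_p$ be the span of the tensors $\vartheta(z+h(p))\otimes X(z)$.

On an elliptic curve, multiplication of sections of two line bundles of degree
at least three is surjective~\cite{Mum}. So $\E$ has constant rank and $\Phi$
is injective. If the two bundles have degrees three and four, the $2\times2$
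minors of the multiplication matrix cut out the curve~\cite{EKS}. Now
$(\id\otimes\Phi)\E\leq S^2\ft^*\otimes\cV$, so any rank one element
$\xi\otimes Z$ of $\E$ has $\Phi(Z)\in\xi\otimes\cV$. Hence the rank one
variety is $C$, and $\E$ is compliant. The maps $U=p+\sum_ar_aX(z_a)$ provide
enough $N$-nets for all $N$.

Suppose that a gauge transformation $g$ made $\E$ integrable. These nets would
then be reductions. Put $\ka(z)=g\,\vartheta(z+h)$, and let $D_b$ be the
constant vector field $X(b)$. Then
\[
D_b\ka(z)=\beta_b(z)\,\ka(z)+\gamma_b(z)\,\ka(b),
\]
where $\beta_b$ is meromorphic in $z$, with poles only at lattice translates
of $b$. It satisfies $\beta_b(z+1)=\beta_b(z)$ and
$\beta_b(z+\mathrm i)=\beta_b(z)-6\pi\mathrm i\,D_bh$, so its residue at $b$
is $3D_bh$. The coefficient of $\ka(z)$ in $[D_b,D_c]\ka(z)=0$ gives
$D_c\beta_b=D_b\beta_c$. Taking residues at $z=b$ yields $D_cD_bh=0$ for
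general $b,c$. Thus $h$ is affine, a contradiction.
\end{example}

\begin{example}\label{ex:quadric}
Let $\cod=(\C^2)^3$, with coordinates $u^0,u^1,u^2\in\C^2$, and let $h$ be the
first component of $u^0$. Let $\ft^*=\C^2\oplus\C^2$ and $V=\spn{e_0,e_1}$,
and put
\[
\Phi=(\dd u^0,\dd u^1)\otimes e_0+(\dd u^1,\dd u^2-h\,\dd u^0)\otimes e_1 .
\]
Let $\E$ be the preimage of $S^2\ft^*\otimes V$ under $\id\otimes\Phi$. Its
rank one variety is $\PP^1\times\PP^1$, parametrized by
\[
\ka=(\alpha,\lam\alpha),\qquad
X(\alpha,\lam)=\bigl(\alpha,\lam\alpha,(\lam^2+h)\alpha\bigr),\qquad
v=e_0+\lam e_1 .
\]
Thus $\E$ is compliant, $\cX_p$ is a smooth quadric surface, and $v$ is one of
its rulings.

Write $\alpha^1$ for the first component of $\alpha$, and put
$\gamma_{ab}=\alpha_b^1/(\lam_a-\lam_b)^2$. Consider the following extension
of the Gibbons--Tsarev system~\cite{GT}:
\[
\del_aU=X(\alpha_a,\lam_a),\qquad
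\del_b\lam_a=\gamma_{ab}(\lam_b-\lam_a),\qquad
\del_b\alpha_a=\gamma_{ab}\alpha_a+\gamma_{ba}\alpha_b .
\]
Direct differentiation gives
$\del_c\gamma_{ab}=\gamma_{ab}\gamma_{bc}+\gamma_{ac}\gamma_{cb}
-\gamma_{ab}\gamma_{ac}$ for distinct $a,b,c$. This makes
$\del_c\del_b\lam_a$ and $\del_c\del_b\alpha_a$ symmetric in $b,c$. The vector
$y_a=(1,\lam_a,\lam_a^2+h)$ satisfies $\del_by_a=\gamma_{ab}(y_b-y_a)$, so
\[
\del_b\del_aU=\gamma_{ab}\,\alpha_a\otimes y_b+\gamma_{ba}\,\alpha_b\otimes y_a
\]
is symmetric in $a,b$. By Darboux's theorem, there are enough $N$-nets for all
$N$.

If $\E$ were integrable in some gauge, it would be potential in that gauge, by
Theorem~\ref{t:gauge}\,(1). There would then be connections with
$\dd^\nabla\Phi=0$. For $X=X(\alpha,0)$ and $Y=X(\beta,0)$, this would force
\[
\dd\Phi(X,Y)\in\ft^*\otimes e_0+(\C^2\oplus0)\otimes V.
\]
But $\dd\Phi(X,Y)=(0,\beta^1\alpha-\alpha^1\beta)\otimes e_1$, which is not in
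this space when $\alpha$ and $\beta$ are independent.
\end{example}

\end{document}
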